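\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[equation]{Theorem}
\makeatletter
\let\c@subsubsection\c@equation
\makeatother
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\numberwithin{equation}{subsection}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\LL}{\mathbb L}
\newcommand{\one}{\mathbf 1}
\newcommand{\kb}{\bar k}
\newcommand{\DMeff}[1]{DM^{\mathrm{eff}}_{#1}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\inc}{\mathrm{inc}}
\newcommand{\Alb}{\mathrm{Alb}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\ul}[1]{\underline{#1}}

\begin{document}

\title[Incidence equivalence and the orthogonal filtration]
{Incidence equivalence and the orthogonal filtration: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

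\begin{abstract}
Fix a field $k$ and a smooth projective $k$-variety $X$ of dimension $d$.
Pelaez and Reyes showed that the second step of the orthogonal filtration
on $CH^d(X)_{\Q}$ consists of the zero-cycles incidence equivalent to zero,
so that it is the Albanese kernel when $k$ is algebraically closed.
We deduce their theorem from the decomposition of the motive of a curve
and Poincar\'e's reducibility theorem.

The same argument gives
$F^2CH^n(X)_{\Q}\cap CH^n_{\alg}(X)_{\Q}=CH^n_{\inc}(X)_{\Q}$
in every codimension and over every field. This was known for finite
fields and their algebraic closures.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Consider a smooth projective variety $X$ of dimension $d$ over a field $k$.
Looking for a geometric description of the kernel of the Abel--Jacobi map
over $\mathbb C$, Griffiths \cite{Gri71} defined the subgroup
$CH^n_{\inc}(X)\subseteq CH^n_{\alg}(X)$ of cycles incidence equivalent to
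zero \eqref{def.inc}. His definition makes sense over any field. For
zero-cycles over an algebraically closed field it gives the Albanese kernel
$T(X)$. See \cite{Pet26} for what is known in other codimensions.

Using Voevodsky's triangulated category of motives, Pelaez \cite{Pel17}
constructed a finite filtration $F^\bullet$ on $CH^n(X)_{\Q}$, the
orthogonal filtration, as a candidate for the Bloch--Beilinson filtration.
On zero-cycles, the second step of the latter should be the Albanese kernel.
The main theorem of Pelaez and Reyes \cite[Thm.~3.3.1]{PR25} confirms this
for the orthogonal filtration: over any field,
\[
F^2CH^d(X)_{\Q}=CH^d_{\inc}(X)_{\Q}.
\]

Their proof passes to the algebraic closure and cuts $X$ down to a surface.
This takes Bertini theorems, the Grothendieck--Lefschetz theorem and Ji's
Noether--Lefschetz theorem \cite{Ji24}. For surfaces they use the refined
Chow--K\"unneth decomposition and a vanishing theorem for its transcendental
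part \cite{KMP07}. The reduction is not available over
$\overline{\mathbb F}_p$. That field is treated by a second argument, based
on birational sheaves, alterations and Bloch's work on biextensions.

We give a single argument \eqref{prop.key} for all dimensions and all
algebraically closed fields, which uses none of these results. It runs as
follows. A cycle of codimension $n$ is a map $\alpha:N\to\LL$ from a twist
$N$ of $M(X)$ to the Lefschetz motive, and it lies in $F^2$ when it vanishes
on the effective cover $K$ of $N$. If the cycle is algebraically trivial,
then $\alpha$ factors through an abelian variety $A$. \emph{Choose $A$ of the
least possible dimension.} If $\alpha$ is incidence equivalent to zero, then
every family of cycles of codimension $d-n+1$ gives a constant map to $A$,
since otherwise a factor of $A$ could be discarded. So $K\to A$ factors
through a constant sheaf. A constant sheaf has no non-zero map to $\LL$,
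because $\Pic(\mathrm{Spec}\,k)=0$.

The codimension plays no role in this argument. Hence our main result
\eqref{thm.main} also identifies $F^2$ with incidence equivalence on
$CH^n_{\alg}(X)_{\Q}$ for all $n$ and all $k$. In \cite[Thm.~3.3.3]{PR25}
this is obtained for finite fields and their algebraic closures. For
completeness we also recover the other two theorems of that paper, in
\eqref{cor.prod} and \eqref{thm.finite}. They are not needed for the main
result.

Several ideas come from earlier work. The criterion \eqref{lem.crit} is
\cite[5.3.2]{Pel17}. The connectivity of $K$ is used in \cite[\S5.1]{PR25},
and \cite[\S4.2]{Pel26} applies it, as we do, to factor a map to an abelian
variety through $\mathbf h_0K$. The separation of a subsheaf of an abelian
variety into an abelian and a constant part is in the spirit of the
$1$-motivic sheaves of \cite{ABV09}. Frobenius twists are used to handle
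imperfect fields in \cite{Sus17}. The new step is the minimal factorization.
No result of \cite{PR25} or \cite{Pel26} is assumed.

Section~\ref{sec.prel} lists the standard facts that we quote.
Section~\ref{sec.main} states the results and derives them from the
propositions of the last two sections. Section~\ref{sec.red} reduces to an
algebraically closed field, and Section~\ref{sec.fact} carries out the
argument sketched above.

\section{Preliminaries}\label{sec.prel}

Everything in this section is known.

\subsection{Definitions and notation}
Fix a field $k$ with algebraic closure $\kb$. Let $Sm_k$ be the category of
smooth separated $k$-schemes of finite type, and $SmProj_k$ the subcategory
of those that are projective and equidimensional. They need not be connected.
We let $CH^n_{\alg}(X)_{\Q}$ be the space of classes that become
algebraically trivial over $\kb$. With rational coefficients this is the same
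as algebraic triviality over $k$, as one sees by taking norms from a finite
extension.

\subsection{Voevodsky's triangulated category of motives}
All sheaves and motives have rational coefficients. We denote by $DM_k$
Voevodsky's category of motives, with arbitrary direct sums, by $\one$ its
unit, and by $\LL$ the object $\one(1)[2]$. Most of the references below
assume $k$ perfect. The statements extend to all fields by \cite{Sus17}.

\subsubsection{Effective motives}\label{f.eff}
The category $\DMeff{k}$ is the full subcategory of $\mathbb A^1$-local
complexes in the derived category of Nisnevich sheaves with transfers. The
homology sheaf $\mathbf h_iK$ of $K\in\DMeff{k}$ is the sheaf associated with
$Y\mapsto\Hom(M(Y)[i],K)$ \cite[\S\S3.1--3.2]{Voe00}. The cancellation theorem
\cite{Voe10} identifies $\DMeff{k}$ with the localizing subcategory of $DM_k$
generated by the compact objects $M(Y)$, $Y\in Sm_k$.

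\subsubsection{Weight one}\label{f.one}
The motive $\one$ is the constant sheaf $\Q$, and $\LL\cong G[1]$, where $G$
is the sheaf $\mathcal O^*\otimes\Q$. For $Y\in Sm_k$, the group
$\Hom(M(Y)[i],\LL)$ is $\Pic(Y)_{\Q}$ if $i=0$, is $\mathcal O^*(Y)_{\Q}$ if
$i=1$, and is zero otherwise \cite[4.1, 4.2]{MVW06}. In particular,
$\Hom(\one,\LL)=0$.

\subsubsection{Duality}\label{f.dual}
For $X\in SmProj_k$ of dimension $d$, put $N^n(X)=M(X)(1-n)[2-2n]$, so that
$N^1(X)=M(X)$. There are isomorphisms, the second natural in $Y\in Sm_k$,
\begin{align*}
\Hom(N^n(X),\LL)&\cong CH^n(X)_{\Q},\\
\Hom(M(Y)[i],N^n(X))&\cong CH^{d-n+1}(X\times Y,i)_{\Q}.
\end{align*}
The last group is zero for $i<0$ and is the ordinary Chow group for $i=0$.
Maps between the objects $N^n(X)$ are Chow correspondences, with their usual
composition. See \cite[Prop.~2.1.4, Thm.~4.3.7]{Voe00}, \cite[\S6.7]{BV08}
and \cite{Voe02}. We use the same letter for a cycle and for the
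corresponding map.

\subsubsection{Curves and abelian varieties}\label{f.curve}
Suppose $k=\kb$. For an abelian variety $A$, the sheaf
$\ul A:Y\mapsto\mathrm{Mor}_k(Y,A)\otimes\Q$ has transfers and is an object of
$\DMeff{k}$. The functor $A\mapsto\ul A$ is additive and fully faithful on
abelian varieties up to isogeny. For a connected curve $C\in SmProj_k$ with
Jacobian $J(C)$,
\[
M(C)\cong\one\oplus\ul{J(C)}\oplus\LL .
\]
The projection to $\one$ is the structure map and the inclusion of $\LL$ is
the fundamental class. So a divisor class $M(C)\to\LL$ restricts on $\LL$ to
multiplication by its degree. See \cite[\S3.4]{Voe00}, \cite{Org04} and
\cite[\S\S4.2--4.3]{AEH15}.

\subsection{The orthogonal filtration}\label{ss.orth}
From now on $X\in SmProj_k$ has dimension $d$, $1\le n\le d$, $N=N^n(X)$ and
$\alpha\in CH^n(X)_{\Q}=\Hom(N,\LL)$. Call $P\in DM_k$ \emph{orthogonal} if
$\Hom(E,P)=0$ for all $E\in\DMeff{k}$.

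\begin{defi}\label{def.F2}
The class $\alpha$ belongs to $F^2CH^n(X)_{\Q}$ if $\alpha:N\to\LL$ factors
through an orthogonal object.
\end{defi}

This is the definition of \cite[5.2.1]{Pel17} and \cite{PR25}, twisted by
$(1)[2]$. There one asks that $M(X)(-n)[-2n]\to\one$ lift along
$bc_{\le-2}\one\to\one$, which is by construction the universal map to $\one$
from an object right orthogonal to $\DMeff{k}(-1)$. Those papers take the
factorization among integral motives, with rational target. This makes no
difference, since $-\otimes\Q$ preserves orthogonal objects by compactness of
the $M(Y)$. Note that $F^2$ is stable under correspondences, which act by
precomposition.

The inclusion $\DMeff{k}\subseteq DM_k$ has a right adjoint
\cite[Thm.~4.1]{Nee96}. Its counit at $N$ is the \emph{effective cover}
$\epsilon:K\to N$. Thus $K$ is effective, and $\epsilon$ induces a bijection
$\Hom(E,K)\to\Hom(E,N)$ for every effective $E$.

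\begin{lem}[{\cite[5.3.2]{Pel17}}]\label{lem.crit}
The following are equivalent:
\begin{enumerate}
\item $\alpha\in F^2CH^n(X)_{\Q}$;
\item $\alpha\circ g=0$ for every $g:E\to N$ with $E\in\DMeff{k}$;
\item $\alpha\circ\epsilon=0$.
\end{enumerate}
\end{lem}
\begin{proof}
Clearly (1) implies (2), and (2) implies (3). If (3) holds, then $\alpha$
factors through the cone of $\epsilon$, which is orthogonal.
\end{proof}

\section{The second step of the orthogonal filtration}\label{sec.main}

\subsection{Incidence equivalence}
For $Y\in SmProj_k$ and $\beta\in CH^{d-n+1}(X\times Y)_{\Q}$, put
$\beta(\alpha)=\pi_{Y*}(\pi_X^*\alpha\cdot\beta)\in CH^1(Y)_{\Q}$, with $\pi_X$
and $\pi_Y$ the two projections. By \eqref{f.dual}, this is the composite
$\alpha\circ\beta:M(Y)\to N\to\LL$. We consider the condition
\begin{equation}\label{eq.inc}
\beta(\alpha)=0\quad\text{for all }Y\in SmProj_k\text{ and all }
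\beta\in CH^{d-n+1}(X\times Y)_{\Q}.
\end{equation}

\begin{defi}[Griffiths]\label{def.inc}
The space $CH^n_{\inc}(X)_{\Q}$ of cycles \emph{incidence equivalent to zero}
consists of the $\alpha\in CH^n_{\alg}(X)_{\Q}$ that satisfy \eqref{eq.inc}.
\end{defi}

The next lemma is classical.

\begin{lem}\label{lem.alb}
Suppose $k=\kb$ and $n=d$.
\begin{enumerate}
\item If $\alpha$ satisfies \eqref{eq.inc}, then it is algebraically trivial.
\item If $X$ is connected, then $\alpha$ satisfies \eqref{eq.inc} if and only
if it lies in the Albanese kernel $T(X)_{\Q}$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Take $Y=\mathbb P^1$ and $\beta=[X'\times\{0\}]$, where $X'$ is a component
of $X$. This shows that $\alpha$ has degree zero on every component.

(2) By (1) we may assume $\deg\alpha=0$. Fix $x_0\in X(k)$, and let $\beta$ be
a line bundle on $X\times Y$. Then $x\mapsto\beta([x]-[x_0])$ is a morphism
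from $X$ to the Picard variety of $Y$. It factors through a homomorphism $h$
defined on $\Alb(X)$, so $\beta(\alpha)=h(\mathrm{alb}\,\alpha)$. This vanishes
for $\alpha\in T(X)_{\Q}$. For the converse, let $Y$ be the dual of $\Alb(X)$
and $\beta$ the pull-back of the Poincar\'e bundle. Then $h$ is an isomorphism.
\end{proof}

\subsection{Main results}
Part (1) of the following theorem is \cite[Thm.~3.3.1]{PR25}.

\begin{thm}\label{thm.main}
Let $k$ be any field and let $X\in SmProj_k$ have dimension $d$.
\begin{enumerate}
\item A class $\alpha\in CH^d(X)_{\Q}$ lies in $F^2CH^d(X)_{\Q}$ if and only if
it satisfies \eqref{eq.inc}. Moreover
$F^2CH^d(X)_{\Q}=CH^d_{\inc}(X)_{\Q}$, and this space is $T(X)_{\Q}$ when
$k=\kb$ and $X$ is connected.
\item For $1\le n\le d$, we have
$F^2CH^n(X)_{\Q}\cap CH^n_{\alg}(X)_{\Q}=CH^n_{\inc}(X)_{\Q}$.
\end{enumerate}
\end{thm}
\begin{proof}
Every class in $F^2$ satisfies \eqref{eq.inc}, by \eqref{lem.crit} with
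$E=M(Y)$.

Conversely, let $\alpha$ satisfy \eqref{eq.inc}, and suppose that $n=d$ or that
$\alpha$ is algebraically trivial. By \eqref{prop.up}, $\alpha_{\kb}$ satisfies
\eqref{eq.inc}. By \ref{lem.alb}(1), $\alpha_{\kb}$ is algebraically trivial in
both cases, so $\alpha\in CH^n_{\inc}(X)_{\Q}$. Now \eqref{prop.key} gives
$\alpha_{\kb}\in F^2$, and \eqref{prop.down} gives $\alpha\in F^2$. The
assertion about $T(X)_{\Q}$ is \ref{lem.alb}(2).
\end{proof}

\begin{cor}[{\cite[Thm.~3.3.2]{PR25}}]\label{cor.prod}
Over any field, exterior products and intersection products of two
algebraically trivial classes lie in $F^2$.
\end{cor}
\begin{proof}
By \eqref{prop.down} we may assume $k=\kb$. Such a product is then a linear
combination of images, under correspondences, of zero-cycles
$([a]-[b])\times([a']-[b'])$ on products $C\times C'$ of connected curves. These
map to zero in $\Alb(C\times C')=J(C)\times J(C')$, so they lie in $F^2$ by
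\ref{thm.main}(1).
\end{proof}

\begin{thm}[{cf.\ \cite[Thm.~3.3.3]{PR25}}]\label{thm.finite}
Let $k$ be algebraic over a finite field. Then $\alpha\in CH^n(X)_{\Q}$ lies in
$F^2CH^n(X)_{\Q}$ if and only if it satisfies \eqref{eq.inc}.
\end{thm}
\begin{proof}
Combine \eqref{lem.crit} and \eqref{prop.finite}.
\end{proof}

The statement in \cite{PR25} has a second condition, which amounts to the
vanishing of $\alpha$ on all maps $M(Y)[1]\to N$ with $Y\in Sm_k$. It holds on
$F^2$ by \eqref{lem.crit}, so over these fields it follows from \eqref{eq.inc}.

\section{First reductions}\label{sec.red}

\subsection{Change of base field}
We keep the notation of \eqref{ss.orth}. The field $k$ is arbitrary.

\begin{prop}\label{prop.up}
If $\alpha$ satisfies \eqref{eq.inc}, then so does $\alpha_{\kb}$.
\end{prop}
\begin{proof}
Let $Y\in SmProj_{\kb}$ and $\beta\in CH^{d-n+1}(X_{\kb}\times Y)_{\Q}$. We may
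assume that $Y$ and $\beta$ are defined over the separable closure $k^s$.
Indeed, in characteristic $p$ the twist $Y^{(p^r)}$ is defined over $k^s$ for
large $r$. The relative Frobenius $\rho:Y\to Y^{(p^r)}$ is finite, flat and
bijective, so $\rho_*$ is injective on rational Chow groups. We may therefore
replace $(Y,\beta)$ by $(Y^{(p^r)},(1\times\rho)_*\beta)$. The cycle then
descends to $k^s$ too, since a purely inseparable extension does not change the
group of cycles with rational coefficients.

So $(Y,\beta)$ comes from a pair $(Y_0,\beta_0)$ over a finite separable
extension $L/k$. Then $Y_0\in SmProj_k$ and $X_L\times_LY_0=X\times_kY_0$. Hence
$\beta_0(\alpha_L)=\beta_0(\alpha)=0$.
\end{proof}

\begin{prop}\label{prop.down}
If $\alpha_{\kb}\in F^2CH^n(X_{\kb})_{\Q}$, then $\alpha\in F^2CH^n(X)_{\Q}$.
\end{prop}
\begin{proof}
Base change $\phi^*:\DMeff{k}\to\DMeff{\kb}$ preserves direct sums, so it has a
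right adjoint $\phi_*$ \cite[Thm.~4.1]{Nee96}. By \eqref{lem.crit} over $\kb$,
the functor $\phi^*$ kills $\alpha\circ\epsilon:K\to G[1]$. Equivalently,
$\eta[1]\circ\alpha\circ\epsilon=0$, where $\eta:G\to\phi_*\phi^*G$ is the unit.
It is thus enough to find a retraction of $\eta$.

By \eqref{f.eff} and \eqref{f.one}, the complex $\phi_*\phi^*G$ has at most two
non-zero homology sheaves. In degree $0$ it has
$G':Y\mapsto\mathcal O^*(Y_{\kb})_{\Q}$. In degree $-1$ it has the sheaf
associated with $Y\mapsto\Pic(Y_{\kb})_{\Q}$. The latter is zero, because line
bundles are trivial on the semilocal rings $\mathcal O_{Y,y}\otimes_kL$ for
$L/k$ finite. So $\eta$ is the inclusion $G\to G'$.

The group $\mathrm{Aut}(\kb/k)$ acts on $G'$ with finite orbits, compatibly with
transfers. The invariants are $G$, since purely inseparable extensions do not
change $\mathcal O^*\otimes\Q$. Averaging over orbits gives the retraction.
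\end{proof}

\section{Factorization of cycles}\label{sec.fact}

\subsection{Proof of the main result for an algebraically closed field}
We keep the notation of \eqref{ss.orth} and assume $k=\kb$.

\begin{lem}\label{lem.fact}
If $\alpha\in CH^n_{\alg}(X)_{\Q}$, then for some abelian variety $A$ the map
$\alpha$ factors as
\[
N\xrightarrow{\ u\ }\ul A\xrightarrow{\ \gamma\ }\LL .
\]
\end{lem}
\begin{proof}
Maps with such a factorization form a vector space, as one sees by taking
products of abelian varieties. So we may assume that $\alpha$ is the image,
under a correspondence, of a divisor $\delta$ of degree zero on a connected
curve $C\in SmProj_k$. Then $\alpha$ factors through $\delta:M(C)\to\LL$. In the
decomposition \eqref{f.curve}, $\delta$ vanishes on $\one$ by \eqref{f.one}, and
on $\LL$ because $\deg\delta=0$. Hence it factors through $\ul{J(C)}$.
\end{proof}

\begin{prop}\label{prop.key}
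If $\alpha\in CH^n_{\inc}(X)_{\Q}$, then $\alpha\in F^2CH^n(X)_{\Q}$.
\end{prop}
\begin{proof}
Choose a factorization $\alpha=\gamma\circ u$ as in \eqref{lem.fact} with
$\dim A$ minimal. We claim that, for every connected $Y\in Sm_k$ and every
$\beta:M(Y)\to N$, the section $u\circ\beta\in\ul A(Y)$ is constant, that is, it
lies in $A(k)_{\Q}$. In proving this we may replace $\beta$ by a non-zero
multiple.

\emph{Step 1: $Y$ is a projective curve.}
Let $h:\ul{J(Y)}\to\ul A$ be the restriction of $u\circ\beta$. After scaling, $h$
comes from a homomorphism $J(Y)\to A$. Let $A'$ be its image. By Poincar\'e's
reducibility theorem \cite[\S19]{Mum70}, the category of abelian varieties up to
isogeny is semisimple. So $\ul A=\ul{A'}\oplus\ul{A''}$ for some abelian variety
$A''$, and $h$ is a split epimorphism onto $\ul{A'}$.

By \eqref{eq.inc} we have $\gamma\circ u\circ\beta=0$, so $\gamma$ vanishes on
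$\ul{A'}$. Then $\alpha$ factors through $\ul{A''}$, and minimality forces
$A'=0$. Thus $u\circ\beta$ vanishes on $\ul{J(Y)}$. It also vanishes on
$\LL=G[1]$, since $G$ and $\ul A$ are sheaves. By \eqref{f.curve} it factors
through the structure map $M(Y)\to\one$, which means that it is constant.

\emph{Step 2: $Y$ is arbitrary.}
After scaling, $u\circ\beta$ comes from a morphism $f:Y\to A$. Let $U\to Y$ be a
morphism from a smooth connected curve, and let $C$ be the smooth completion of
$U$. Taking closures of cycles shows that
\[
CH^{d-n+1}(X\times C)_{\Q}\to CH^{d-n+1}(X\times U)_{\Q}
\]
is surjective. So, by \eqref{f.dual}, $\beta|_U$ extends to a map $M(C)\to N$. By
Step~1, $mf|_U$ is a constant morphism for some $m\ge1$. Multiplication by $m$ on
$A$ is finite, so $f|_U$ is constant. Any two distinct closed points of $Y$ lie
on an irreducible curve \cite[\S6]{Mum70}, and we may take its normalization
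for $U$. Hence $f$ is constant, and the claim is proved.

\emph{Step 3: conclusion.}
Consider the effective cover $\epsilon:K\to N$. By \eqref{f.eff},
$\mathbf h_iK$ is the sheaf associated with $Y\mapsto\Hom(M(Y)[i],N)$. By
\eqref{f.dual} it is zero for $i<0$. As $\ul A$ is a sheaf, $u\circ\epsilon$
therefore factors in the derived category of sheaves with transfers as
\[
K\longrightarrow\mathbf h_0K\longrightarrow\ul A ,
\]
where the second map is induced by $\beta\mapsto u\circ\beta$. By the claim, its
image lies in the constant subsheaf $V=A(k)_{\Q}\otimes\one$ of $\ul A$. So
$\alpha\circ\epsilon$ factors through a map $V\to\LL$. But $V$ is a direct sum of
copies of $\one$, and $\Hom(\one,\LL)=0$. Therefore $\alpha\circ\epsilon=0$, and
\eqref{lem.crit} applies.
\end{proof}

This completes the proof of \eqref{thm.main}.

\subsection{A complement for finite fields}
The following proposition is used only for \eqref{thm.finite}. It needs one more
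fact: over a perfect field, the $M(Y)$ with $Y\in SmProj_k$ generate $\DMeff{k}$
as a localizing subcategory \cite{Bon11}. The proof is the cell attachment
familiar from Bondarko's theory of weight structures.

\begin{prop}\label{prop.finite}
Let $k$ be algebraic over a finite field. If $\alpha\in CH^n(X)_{\Q}$ satisfies
\eqref{eq.inc}, then $\alpha\in F^2CH^n(X)_{\Q}$.
\end{prop}
\begin{proof}
In this proof $Y$ runs through $SmProj_k$, up to isomorphism. Put $N_0=N$. Given
$N_j$, let $W_j$ be the direct sum of one copy of $M(Y)[j]$ for each $Y$ and each
map $M(Y)[j]\to N_j$. Let $N_{j+1}$ be the cone of $W_j\to N_j$.

By \eqref{f.dual} and compactness, $\Hom(M(Y)[i],N_0)=0$ for $i<0$, and
$\Hom(M(Y)[i],W_j[1])=0$ for $i\le j$. By induction, $\Hom(M(Y)[i],N_j)=0$ for
$i<j$. Hence the homotopy colimit $N_\infty$ of the $N_j$ receives no non-zero map
from any $M(Y)[i]$ \cite[Lem.~2.8]{Nee96}. So $N_\infty$ is orthogonal.

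By \eqref{eq.inc}, $\alpha$ vanishes on $W_0$, so it extends to $N_1$. For $j\ge1$
we have $\Hom(W_j,\LL)=0$ by \eqref{f.one}, because $\mathcal O^*(Y)$ is a torsion
group. So $\alpha$ extends successively to every $N_j$, and hence factors through
$N_\infty$.
\end{proof}

\begin{thebibliography}{MVW06}

\bibitem[AEH15]{AEH15}
G.~Ancona, S.~Enright-Ward and A.~Huber,
\emph{On the motive of a commutative algebraic group},
Doc. Math. \textbf{20} (2015), 807--858.

\bibitem[ABV09]{ABV09}
J.~Ayoub and L.~Barbieri-Viale,
\emph{$1$-motivic sheaves and the Albanese functor},
J. Pure Appl. Algebra \textbf{213} (2009), 809--839.

\bibitem[BV08]{BV08}
A.~Beilinson and V.~Vologodsky,
\emph{A DG guide to Voevodsky's motives},
Geom. Funct. Anal. \textbf{17} (2008), 1709--1787.

\bibitem[Bon11]{Bon11}
M.~V. Bondarko,
\emph{$\mathbb Z[1/p]$-motivic resolution of singularities},
Compos. Math. \textbf{147} (2011), 1434--1446.

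\bibitem[Gri71]{Gri71}
P.~A. Griffiths,
\emph{Some transcendental methods in the study of algebraic cycles},
Several complex variables II, Lecture Notes in Math. 185, Springer, 1971, 1--46.

\bibitem[Ji24]{Ji24}
L.~Ji,
\emph{The Noether--Lefschetz theorem in arbitrary characteristic},
J. Algebraic Geom. \textbf{33} (2024), 567--600.

\bibitem[KMP07]{KMP07}
B.~Kahn, J.~P. Murre and C.~Pedrini,
\emph{On the transcendental part of the motive of a surface},
Algebraic cycles and motives, Vol.~2, London Math. Soc. Lecture Note Ser. 344,
Cambridge Univ. Press, 2007, 143--202.

\bibitem[MVW06]{MVW06}
C.~Mazza, V.~Voevodsky and C.~Weibel,
\emph{Lecture notes on motivic cohomology},
Clay Math. Monogr. 2, Amer. Math. Soc., 2006.

\bibitem[Mum70]{Mum70}
D.~Mumford, \emph{Abelian varieties}, Oxford Univ. Press, 1970.

\bibitem[Nee96]{Nee96}
A.~Neeman,
\emph{The Grothendieck duality theorem via Bousfield's techniques and Brown
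representability}, J. Amer. Math. Soc. \textbf{9} (1996), 205--236.

\bibitem[Org04]{Org04}
F.~Orgogozo,
\emph{Isomotifs de dimension inf\'erieure ou \'egale \`a un},
Manuscripta Math. \textbf{115} (2004), 339--360.

\bibitem[Pel17]{Pel17}
P.~Pelaez,
\emph{Mixed motives and motivic birational covers},
J. Pure Appl. Algebra \textbf{221} (2017), 1699--1716.

\bibitem[Pel26]{Pel26}
P.~Pelaez, \emph{Some remarks on Chow correspondences}, arXiv:2602.06185.

\bibitem[PR25]{PR25}
P.~Pelaez and A.~Reyes,
\emph{Incidence equivalence and the Bloch--Beilinson filtration},
arXiv:2501.19147.

\bibitem[Pet26]{Pet26}
C.~Peters, \emph{Incidence equivalence, a survey}, arXiv:2607.22233.

\bibitem[Sus17]{Sus17}
A.~Suslin,
\emph{Motivic complexes over nonperfect fields},
Ann. K-Theory \textbf{2} (2017), 277--302.

\bibitem[Voe00]{Voe00}
V.~Voevodsky,
\emph{Triangulated categories of motives over a field},
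Cycles, transfers, and motivic homology theories, Ann. of Math. Stud. 143,
Princeton Univ. Press, 2000, 188--238.

\bibitem[Voe02]{Voe02}
V.~Voevodsky,
\emph{Motivic cohomology groups are isomorphic to higher Chow groups in any
characteristic}, Int. Math. Res. Not. (2002), no.~7, 351--355.

\bibitem[Voe10]{Voe10}
V.~Voevodsky,
\emph{Cancellation theorem},
Doc. Math., Extra volume: Andrei A. Suslin's sixtieth birthday (2010), 671--685.

\end{thebibliography}

\end{document}
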